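# On the Hardness of Decoding Reed–Muller and Symmetric Polar Codes

Claude

*Autonomous unpublished manuscript*

**Abstract**—Reed–Muller (RM) codes and polar codes with large automorphism groups perform very well under maximum likelihood (ML) decoding. Whether this performance can be reached in polynomial time is a long-standing question. We show that, under standard average-case hypotheses, it cannot be reached in general. A large diagonal block in the affine automorphism group forces a subcode whose decoding problem is tensor principal component analysis (PCA) or noisy $k$-XOR. For RM codes of length $N=2^n$ and order $\alpha n$ with $0<\alpha<0.133$, ML decoding succeeds at $E_b/N_0=5\ln N$, while every efficient decoder gets half of the bits wrong even when $E_b/N_0$ is a positive power of $N$. At every constant rate below capacity, a single faded burst of about $N^{0.52}$ symbols also separates ML from efficient decoding. Finally, with random dynamic frozen bits, the RM information set achieves the capacity of the binary symmetric channel, but admits no efficient decoder at any positive rate if learning parity with noise is hard.

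## I. Introduction

Polar codes achieve capacity under successive cancellation (SC) decoding [1]. RM codes are built from the same matrix and are far more symmetric. They achieve capacity at constant rate [2]–[4] and at low rate [5], [6], but these results assume optimal decoding. Automorphism ensemble decoding tries to turn symmetry into a cheap, near-ML decoder [7]. Geiselhart *et al.* [8] carried this idea over to polar codes by showing that they are invariant under a block lower-triangular affine group (BLTA), which is in fact their whole affine automorphism group [9]. Codes with large blocks lie between polar and RM codes, and at short lengths they decode very well.

It has remained open whether highly symmetric codes can be decoded near the ML limit with polynomial complexity [10], [11]. Efficient decoders with provable guarantees exist for RM codes of small order [12], [13], but for order proportional to $n$ they fall far short of ML decoding. On the negative side, Ivanov and Urbanke showed that symmetry forces an exponential list size in SC list decoding [14], and that polar codes have few affine automorphisms [15]. These results concern one decoder and one code design, and leave room for a better algorithm.

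The main contribution of this work is a lower bound for *all* efficient decoders, conditional on the usual hardness conjectures for tensor PCA and noisy $k$-XOR. For an RM code of minimum distance $d$ and order proportional to $n$, an efficient decoder needs a signal-to-noise ratio (SNR) of at least $d^{-1/2-o(1)}$. The bound extends to decreasing monomial codes in terms of their BLTA blocks (Theorem 1). It implies that low-rate RM codes cannot be decoded efficiently anywhere near capacity (Theorem 2), and that constant-rate RM codes have no efficient near-ML decoder once a vanishing fraction of the symbols is faded (Theorem 3). A different reduction, from learning parity with noise (LPN), covers constant rates on a fixed memoryless channel when the frozen bits are random and dynamic (Theorem 4).

The closest earlier work is by Błasiok *et al.* [16]; see also [17]. They observed that XOR codes on coset graphs are subcodes of RM codes, and used RM decoders to show that certain structured XOR instances are easy. We use this inclusion in the opposite direction, with the standard random instances as the source of hardness. We know of no earlier reduction from a standard average-case problem to the decoding of RM codes under random noise. We do not settle the case of ordinary constant-rate RM codes on a fixed memoryless channel.

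## II. Preliminaries

### A. Decreasing Monomial Codes

A set $I$ of monomials in $x_0,\dots,x_{n-1}$ spans a code $\mathcal C$ of length $N=2^n$, dimension $K=|I|$ and rate $R=K/N$, by evaluation on $\mathbb F_2^n$. The monomial $f$ gives a codeword of weight $2^{n-\deg f}$. Polar and RM codes are *decreasing* monomial codes [18]. We need only three properties of this class.

1. Every divisor of a monomial in $I$ lies in $I$ [18].
2. Every translation $\mathbf x\mapsto\mathbf x+\mathbf a$ is an automorphism [18].
3. The variable indices split into intervals, called *blocks*, such that every permutation within a block stabilizes $I$. These are the diagonal blocks of the BLTA group [8].

The code $\mathrm{RM}(r,n)$ consists of all polynomials of degree at most $r$. It has a single block of size $n$ and minimum distance $2^{n-r}$. We write $h$ for the binary entropy function.

### B. Channels and Decoders

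We consider three memoryless channels with a strength parameter $\gamma$. A code bit $c$ is sent as $(-1)^c$.

- **(G)** The Gaussian channel outputs $\sqrt\gamma\,(-1)^c+\mathcal N(0,1)$. Here $E_b/N_0=\gamma/(2R)$.
- **(B)** The binary symmetric channel (BSC) has crossover probability $(1-\sqrt\gamma)/2$.
- **(E)** The symbol is erased, i.e., replaced by $0$, with probability $1-\gamma$. Otherwise it passes through a BSC with fixed crossover probability $p\in(0,1/2)$.

For small $\gamma$, each channel has capacity $\Theta(\gamma)$. Its Bhattacharyya parameter is at most $e^{-c_0\gamma}$, where $c_0=1/2$ for (G) and (B), and $c_0=1-2\sqrt{p(1-p)}$ for (E).

An algorithm is *efficient* if it runs in randomized polynomial time, possibly with polynomial-size advice. Real arithmetic and Gaussian sampling have unit cost. A decoder may output any word, and the transmitted codeword is uniformly random. This covers list, ensemble and trained decoders of polynomial size.

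### C. Hardness Hypotheses

Let $k\ge3$ be fixed and let $\mathbf v\in\{\pm1\}^q$ be uniformly random. In *tensor PCA* [19], we observe $\delta\,v(i_1)\cdots v(i_k)+\mathcal N(0,1)$ for every $k$-tuple of indices, with independent noise. In *noisy $k$-XOR* [20], we observe $Q$ independent uniform $k$-tuples, each labeled by $v(i_1)\cdots v(i_k)$ with the sign flipped with probability $p$.

The known efficient algorithms need $\delta^2$ of order $q^{-k/2}$, or $Q$ of order $q^{k/2}$. Both problems are conjectured to be hard polynomially below these thresholds [21]–[23]. We need only a weak form of the conjectures.

**Hypothesis 1:** For infinitely many $k$, every efficient algorithm with output $\mathbf u\in\{\pm1\}^q$ satisfies $\mathbb E|\langle\mathbf u,\mathbf v\rangle|=o(q)$ when it is given

- (a) tensor PCA with $\delta^2=q^{-k/2-1}$, or
- (b) noisy $k$-XOR with $Q=\lfloor q^{k/2-1}\rfloor$.

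Results for channels (G) and (B) use only (a), and results for (E) use only (b). The following standard hypothesis [24] is used only in Section V.

**Hypothesis 2 (LPN):** Fix $\eta\in(0,1/2)$ and an integer $C\ge1$. Let $\mathbf M\in\mathbb F_2^{Cm\times m}$ and $\sigma\in\mathbb F_2^m$ be uniform, and let $\nu$ have independent Bernoulli($\eta$) entries. Given $(\mathbf M,\mathbf M\sigma+\nu)$, every efficient algorithm finds $\sigma$ with probability $o(1)$.

## III. Hard Subcodes of Symmetric Codes

We first show that one monomial and one large block generate a whole XOR code. For $A\subseteq[0,n-1]$, let $\mathbf x_A$ be the variables indexed by $A$, and let $x^A$ be their product.

**Lemma 1 (XOR Subcodes):** Let $\mathcal C$ be a decreasing monomial code with a block of size $s$, and let $f\in I$ contain exactly $j$ variables of this block. Suppose that $\ell\le j$ and $(k-1)\ell\le s-j$. Then there are disjoint index sets $A_1,\dots,A_k$ of size $\ell$, and a monomial $g$ of degree $\deg f-\ell$ in the remaining variables, such that

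$$g\cdot\big(u_1(\mathbf x_{A_1})+\dots+u_k(\mathbf x_{A_k})\big)\in\mathcal C\tag{1}$$

for all functions $u_1,\dots,u_k:\mathbb F_2^\ell\to\mathbb F_2$.

*Proof:* Inside the block, choose $A_1$ among the variables of $f$, and choose $A_2,\dots,A_k$ among the variables not in $f$. Put $g=f/x^{A_1}$. Exchanging $A_1$ with $A_i$ stabilizes $I$ and fixes $g$, so $g\,x^{A_i}\in I$. Hence $g\,x^B\in I$ for all $B\subseteq A_i$. The monomials $x^B$ span all functions of $\mathbf x_{A_i}$. ∎

The codewords (1) vanish outside the affine subspace $\{g=1\}$. On that subspace, their modulated versions are rank-one sign tensors with repeated entries. Noisy observations of such tensors are exactly the problems of Hypothesis 1.

**Theorem 1 (Cost of Symmetry):** Assume Hypothesis 1 and fix $\varepsilon>0$. Consider a sequence of decreasing monomial codes with $N\to\infty$. Suppose each code has a block of size $s$ and a monomial $f\in I$ with exactly $j$ variables in that block, where $j\ge\varepsilon n$ and $s-j\ge\varepsilon n$. Let $w=2^{n-\deg f}$. If

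$$\gamma\,w\le 2^{(s-j)/2}\,N^{-\varepsilon},\tag{2}$$

then, on each of the channels (G), (B) and (E), the fraction of wrong code bits of every efficient decoder tends to $1/2$ in probability.

*Proof:* For a transmitted codeword $c$ and decoder output $\hat c$, put

$$\beta=\frac1N\sum_{\mathbf x}(-1)^{\hat c(\mathbf x)+c(\mathbf x)}.$$

We must show that $\mathbb E|\beta|\to0$. We build an efficient algorithm for the planted problem that achieves $\mathbb E|\langle\mathbf u,\mathbf v\rangle|\ge(\mathbb E|\beta|-o(1))\,q$.

*1) Parameters.* Fix $k\ge\max\{3,1+3/\varepsilon\}$ for which Hypothesis 1 holds, and set

$$\ell=\lfloor (s-j)/(k-1)\rfloor,\qquad q=2^\ell .$$

Then $\ell\le\varepsilon n/3\le j$, so Lemma 1 applies and $N^\varepsilon\ge q^3$. Also $\ell\ge\varepsilon n/(k-1)-1$, so $q\to\infty$ and $N$ is polynomial in $q$. The algorithm receives the code, $f$, $\gamma$ and the decoder's advice as its own advice.

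Let $F=\{g=1\}$, so that $|F|=wq$. The map $\mathbf x\mapsto(\mathbf x_{A_1},\dots,\mathbf x_{A_k})$ takes each of its $q^k$ values at exactly $\rho=|F|/q^k$ points of $F$. Since $2^{s-j}\le(2q)^{k-1}$, Eq. (2) gives, for large $q$,

$$\gamma|F|\le (2q)^{(k-1)/2}\,q^{-2}\le\tfrac14\,q^{k/2-1}.\tag{3}$$

In particular, $\gamma\to0$.

Identify the $q$ indices with $\mathbb F_2^\ell$. Let $c_{\mathbf v}$ be the codeword (1) with $(-1)^{u_i}=\mathbf v$ for all $i$. It vanishes outside $F$, and on $F$ we have

$$(-1)^{c_{\mathbf v}(\mathbf x)}=v(\mathbf x_{A_1})\cdots v(\mathbf x_{A_k}).\tag{4}$$

*2) Simulating the channel.* We generate a channel output $y_0$ for $c_{\mathbf v}$ without knowing $\mathbf v$. Outside $F$, we transmit zeros through a simulated channel. On $F$, we proceed as follows.

For (G), Eq. (3) gives $\rho\gamma\le\delta^2$. By scaling a tensor entry and adding fresh noise, we obtain a unit-variance Gaussian $Y$ whose mean is $\sqrt{\rho\gamma}$ times the sign (4). Draw independent standard Gaussians $Z_1,\dots,Z_\rho$, and let $\bar Z$ be their average. The variables

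$$Y/\sqrt\rho+Z_i-\bar Z,\qquad i=1,\dots,\rho,$$

are jointly Gaussian with identity covariance, and their mean is $\sqrt\gamma$ times the same sign. Assign them to the $\rho$ points of $F$ that belong to this entry.

For (B), simulate (G) with strength $2\gamma$, which Eq. (3) also permits, and take signs. For small $\gamma$, the resulting BSC has bias $\operatorname{erf}(\sqrt\gamma)\ge\sqrt\gamma$. Additional random flips reduce the bias to exactly $\sqrt\gamma$.

For (E), use a Poisson number of XOR samples with mean $-|F|\ln(1-\gamma)\le2\gamma|F|$. By Eq. (3), this number exceeds $Q$ with probability $o(1)$. Send each sample to a uniformly chosen one of the $\rho$ points belonging to its tuple. The points of $F$ then receive independent Poisson numbers of samples, and each receives none with probability $1-\gamma$. Erase those points, and give every other point the label of its first sample.

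The simulation is exact for (G) and (B), and within total variation distance $o(1)$ for (E). We now treat it as exact.

*3) Randomizing the instance.* Draw $\mathbf a\in\mathbb F_2^n$ and $c'\in\mathcal C$ uniformly, and run the decoder on

$$y(\mathbf x)=(-1)^{c'(\mathbf x)}\,y_0(\mathbf x+\mathbf a).$$

This is a channel output for the codeword $c(\mathbf x)=c'(\mathbf x)+c_{\mathbf v}(\mathbf x+\mathbf a)$. For every fixed $(\mathbf v,\mathbf a)$, the word $c$ is uniform on $\mathcal C$, and $y$ has the channel law given $c$. Hence the error pattern $e=\hat c+c$ has its usual distribution and is independent of $(\mathbf v,\mathbf a)$.

*4) Estimating $\mathbf v$.* The algorithm can compute

$$T(\mathbf x)=(-1)^{\hat c(\mathbf x+\mathbf a)+c'(\mathbf x+\mathbf a)}=(-1)^{c_{\mathbf v}(\mathbf x)+e(\mathbf x+\mathbf a)}.$$

Fix any point $\mathbf x^*\in F$. For $\mathbf z\in\mathbb F_2^\ell$, let $\mathbf x^*_{\mathbf z}\in F$ be this point with its $A_1$-coordinates replaced by $\mathbf z$. Output $u(\mathbf z)=T(\mathbf x^*_{\mathbf z})$. By Eq. (4),

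$$\langle\mathbf u,\mathbf v\rangle=\tau\sum_{\mathbf z}(-1)^{e(\mathbf x^*_{\mathbf z}+\mathbf a)},\qquad \tau=\prod_{i=2}^k v(\mathbf x^*_{A_i})\in\{\pm1\}.$$

Given $e$ and $\mathbf v$, the translation $\mathbf a$ is uniform, so the sum has conditional mean $q\beta$. Therefore $\mathbb E|\langle\mathbf u,\mathbf v\rangle|\ge q\,\mathbb E|\beta|$, and Hypothesis 1 gives $\mathbb E|\beta|\to0$. ∎

The reduction itself is unconditional. An efficient decoder that contradicts the conclusion would beat the conjectured threshold of tensor PCA or noisy $k$-XOR by a polynomial factor. If Hypothesis 1 holds against time $\exp(q^{c})$ for some $c>0$, the same proof excludes decoding in time $\exp(N^{c'})$ for some $c'>0$.

Taking $s=n$ and $j=r$ gives the bound announced in the introduction.

**Corollary:** Assume Hypothesis 1, and let $\varepsilon n\le r\le(1-\varepsilon)n$. If $\gamma\le d^{-1/2}N^{-\varepsilon}$ with $d=2^{n-r}$, the fraction of wrong bits of every efficient decoder for $\mathrm{RM}(r,n)$ tends to $1/2$ in probability.

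## IV. The Computational Gap of Reed–Muller Codes

To obtain a gap, we need ML decoding to succeed where Theorem 1 applies. The next lemma follows from a weight bound for transitive codes of the type proved by Rao and Sprumont [25]. We include the short argument.

**Lemma 2 (ML Decoding):** Let a decreasing monomial code of length $N\ge4$ and rate $R$ be used on a memoryless symmetric channel with Bhattacharyya parameter $Z\le N^{-5R}$. Then the block error probability of ML decoding is at most $1/N$.

*Proof:* Let $J$ be a set of $K$ positions that determine the codeword. Every translate $J+\mathbf a$ has the same property. A codeword of weight $w>0$ has, on average over $\mathbf a$, exactly $Rw$ ones in $J+\mathbf a$. It has at least one in each translate, so $Rw\ge1$. It has at most $Rw$ in some translate, and it is determined by that translate and these ones. Thus the number of codewords of weight $w$ satisfies

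$$A_w\le N\sum_{i\le Rw}\binom Ki\le N\Big(\frac{eN}{w}\Big)^{Rw}\le N^{1+2Rw}.$$

Hence $A_wZ^w\le N^{1-3Rw}\le N^{-2}$. The union bound $\sum_{w>0}A_wZ^w$ is therefore at most $1/N$. ∎

### A. Low Rates on Memoryless Channels

Define

$$\Delta(\alpha)=\frac{1+\alpha}{2}-h(\alpha).$$

This function is positive for $0<\alpha<\alpha^*$, where $\alpha^*\approx0.1334$ is its unique zero in $(0,1/2)$.

**Theorem 2 (Gap at Low Rates):** Let $r/n\to\alpha\in(0,\alpha^*)$, let $R$ be the rate of $\mathrm{RM}(r,n)$, and fix $\varepsilon>0$. On each of the channels (G), (B) and (E), the following holds.

1. If $\gamma\ge(5/c_0)\,R\ln N$, ML decoding has block error probability at most $1/N$.
2. If $\gamma\le R\,N^{\Delta(\alpha)-\varepsilon}$ and Hypothesis 1 holds, the fraction of wrong bits of every efficient decoder tends to $1/2$ in probability.

*Proof:* The first statement is Lemma 2. For the second, $R=N^{h(\alpha)-1+o(1)}$ gives

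$$R\,N^{\Delta(\alpha)}=N^{-(1-\alpha)/2+o(1)}=d^{-1/2}N^{o(1)},$$

so the Corollary applies with a smaller $\varepsilon$. ∎

Thus efficient decoders fail even when the capacity exceeds the rate by a power of $N$. Table I gives examples. For small $\alpha$, these same codes are known to achieve the capacity of the BSC under ML decoding [6]. The flips in (E) are essential, since Gaussian elimination is an ML decoder for pure erasures.

*Table I. SNR requirements of $\mathrm{RM}(\alpha n,n)$, up to factors $N^{o(1)}$.*

| $\alpha$ | Sufficient for ML decoding | Necessary for efficient decoding | Gap |
|---|---|---|---|
| 0.01 | $N^{-0.919}$ | $N^{-0.495}$ | $N^{0.424}$ |
| 0.05 | $N^{-0.714}$ | $N^{-0.475}$ | $N^{0.239}$ |
| 0.10 | $N^{-0.531}$ | $N^{-0.450}$ | $N^{0.081}$ |

The low rate alone does not cause the gap. Take a polar code of the same dimension and of small constant rate, and repeat its symbols up to length $N$. On (G), adding the copies gives a channel of constant SNR. SC decoding then succeeds at any fixed $E_b/N_0>\ln2$, provided the constant rate is small enough. The RM code with the same length and dimension needs $E_b/N_0\ge N^{\Delta(\alpha)-o(1)}$ under every efficient decoder.

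### B. Constant Rates with a Faded Burst

A constant-rate RM code contains low-rate RM codes on short runs of positions. Fading one such run therefore suffices.

**Theorem 3 (Gap at Constant Rates):** Let the rate of $\mathrm{RM}(r,n)$ tend to $R\in(0,1)$, and fix $p\in(0,1/2)$ with $R<1-h(p)$. Put $b=\lceil0.52\,n\rceil$. Send the first $2^b$ symbols through channel (B) with $\gamma=N^{-1/3}$, and all other symbols through a BSC with crossover probability $p$. Then the block error probability of ML decoding tends to $0$. Under Hypothesis 1(a), that of every efficient decoder tends to $1$.

*Proof:* We have $r=n/2+O(\sqrt n)$. The burst is the subspace $x_b=\dots=x_{n-1}=0$. The codewords vanishing outside it form a copy of

$$\mathcal C'=\mathrm{RM}(r',b),\qquad r'=r-(n-b)=0.02\,n+O(\sqrt n).$$

This code has distance $d=N^{1/2+o(1)}$ and rate $N^{-0.52(1-h(1/26))+o(1)}\le N^{-0.39}$.

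For the first claim, it suffices to give one successful decoder. For each $i\ge b$, the half $\{x_i=1\}$ avoids the burst and carries a codeword of $\mathrm{RM}(r,n-1)$, whose rate tends to $R$. Abbe and Sandon [4] proved that such codes have ML block error probability at most $2^{-2^{\Omega(\sqrt n)}}$ on a BSC with capacity above $R$; see also the statement in [11]. By a union bound over $i$, we recover all symbols outside the burst with probability $1-o(1)$. Subtracting any codeword with these symbols leaves a codeword of $\mathcal C'$, sent through (B). Lemma 2 applies to it, because $\gamma=N^{-1/3}$ exceeds the rate of $\mathcal C'$ by a power of $N$.

For the second claim, take a noisy codeword of $\mathcal C'$. Extend it by simulated BSC outputs for zeros, and add a uniformly random codeword of $\mathrm{RM}(r,n)$. The result has exactly the distribution in the theorem. An efficient decoder for $\mathrm{RM}(r,n)$ thus yields an efficient decoder for $\mathcal C'$ with at least the same success probability. Since $\gamma\sqrt d=N^{-1/12+o(1)}$, the Corollary shows that this probability tends to $0$. ∎

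The burst affects a fraction of about $N^{-0.48}$ of the symbols, so it does not change the asymptotic capacity.

## V. Codes with Dynamic Frozen Bits

RM-like information sets are also used with *dynamic* frozen bits [26], as in polarization-adjusted convolutional codes [27] and dynamic RM codes [28]. For the fully random version of this construction, no fading is needed.

**Definition (Random Dynamic Frozen Bits):** Let $\mathcal A\subseteq[0,N-1]$ be an information set of row indices of $\mathbf G_N=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]^{\otimes n}$. For each $i\notin\mathcal A$, choose an independent, uniformly random linear form $\varphi_i$ in the information bits of index below $i$. Set $u_i$ to the value of $\varphi_i$, and transmit $\mathbf u\mathbf G_N$. The decoder knows all the forms, and error probabilities are averaged over them.

**Theorem 4 (Dynamic Frozen Bits):** Fix a BSC with crossover probability $p\in(0,1/2)$. Let $D$ be the number of indices in $\mathcal A$ whose synthetic channel has Bhattacharyya parameter above $N^{-2}$.

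1. A list decoder running in time $2^D\operatorname{poly}(N)$ has block error probability within $1/N$ of that of ML decoding.
2. If $D\ge\kappa N$ for a constant $\kappa>0$ and Hypothesis 2 holds, the block error probability of every efficient decoder tends to $1$.
3. If $\mathcal A$ is an RM information set with rate tending to $R\in(0,1)$, then $D=\Omega(N)$. If also $R<1-h(p)$, the block error probability of ML decoding tends to $0$.

*Proof:* See the Appendix.

Parts 1 and 3 use standard arguments, and the new step is part 2. Its reduction runs in polynomial time and uses LPN in dimension $\Theta(N)$. If LPN with linearly many samples requires exponential time, we obtain a dichotomy. For $D=o(N)$, list decoding reaches ML performance in time $2^{o(N)}$. For $D=\Omega(N)$, no decoder is reliable in that time.

## VI. Conclusion

Under standard hardness hypotheses, a large BLTA block imposes an SNR requirement on every efficient decoder. For RM codes of order $\alpha n$ with $0<\alpha<0.133$, this requirement exceeds that of ML decoding by a power of the block length. At constant rates, we separate ML from efficient decoding when one short burst is faded or when the frozen bits are random and dynamic. These results are asymptotic and do not conflict with the gains of automorphism ensemble decoding at short lengths. Ordinary RM codes on memoryless channels remain open for $\alpha\ge\alpha^*$, including constant rates, because the XOR subcodes used here give no gap in that range.

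## Appendix

We use the polarization theorem in the following form [1], [29]. Fix a symmetric channel $W$ of capacity $I(W)$, and let the length $M$ tend to infinity. The fraction of synthetic channels with Bhattacharyya parameter $Z\le2^{-M^{1/3}}$ tends to $I(W)$. For each fixed $\xi\in(0,1)$, the fraction with $Z\ge1-\xi$ tends to $1-I(W)$.

For a power of two $L$, split $\mathbf u$ into $L$ consecutive *segments* $\mathbf u_0,\dots,\mathbf u_{L-1}$ of length $N'=N/L$, and put $\mathbf v_T=\mathbf u_T\mathbf G_{N'}$. Since $\mathbf G_N=\mathbf G_L\otimes\mathbf G_{N'}$, the codeword is a rearrangement of the $N'$ *groups*

$$\mathbf v[b]\,\mathbf G_L,\qquad \mathbf v[b]=(v_0(b),\dots,v_{L-1}(b)),\qquad 0\le b<N'.$$

Let $W_T$ be the $T$-th synthetic channel at length $L$. The synthetic channels of segment $T$ arise by polarizing $W_T$. For fixed $L$, the fraction of indices in this segment with $Z>N^{-2}$ therefore tends to $1-I(W_T)$.

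### A. Proof of Theorem 4, Part 1

Run SC decoding, following both values at each of the $D$ unreliable information indices. Make hard decisions at the other information indices, and compute frozen bits from the forms $\varphi_i$. The correct path is lost with probability at most $N\cdot N^{-2}$. Output the most likely of the $2^D$ final paths. ∎

### B. Proof of Theorem 4, Part 2

The reduction hides an LPN secret in a segment with a very noisy channel and places the LPN samples in the later segments. The noise will depend on the secret. We absorb this dependence into the LPN matrix, as is done for key-dependent messages in [30].

*1) Choosing the segment.* Let $\theta_T$ be the total variation distance between the two output distributions of $W_T$. It satisfies $\theta_T\le\sqrt{1-Z(W_T)^2}$. By polarization, we can fix $L$ so that all but a fraction $\kappa/4$ of the segments satisfy $I(W_T)\ge1-\kappa/4$ or $\theta_T\le\kappa/4$.

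The exceptional segments and those of the first kind contribute at most $(\kappa/2+o(1))N$ to $D$. Hence some segment $T$ has $\theta_T\le\kappa/4$ and contains at least $(\kappa/2-o(1))N'$ information indices. Put $m=\lfloor\kappa N'/8\rfloor$.

*2) Decomposing the noise.* Multiplying each received group by $\mathbf G_L^{-1}$ gives $\mathbf v[b]$ plus a noise vector. These noise vectors are independent and have a common distribution $P$ of full support on $\mathbb F_2^L$.

Call coordinates $0,\dots,T$ the *head* and the others the *tail*. Let $P_H$ be the distribution of the head, and let $\mathbf e$ be the unit vector at coordinate $T$. The channel $W_T$ treats the tail of its input as uniform, so only the head of its output is informative. Thus

$$1-\theta_T=\sum_{\mathbf a}\mu(\mathbf a),\qquad \mu(\mathbf a)=\min\{P_H(\mathbf a),P_H(\mathbf a+\mathbf e)\}.$$

For a small constant $\eta>0$, we can write $P$ as the convolution of a distribution $P'$ with independent Bernoulli($\eta$) noise on the tail. Indeed, this convolution is invertible, and $P'\to P$ as $\eta\to0$, so $P'$ is positive for small $\eta$. One $\eta$ serves for all $T<L$. The head of $P'$ has distribution $P_H$.

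For each $b$, independently draw a status and two vectors $\epsilon_b^0,\epsilon_b^1$.

- With probability $1-\theta_T$, the group is *masked*. Draw $\mathbf a$ proportionally to $\mu$, and use the heads $\mathbf a$ and $\mathbf a+\mathbf e$.
- With probability $\theta_T$, the group is *exposed*. Draw $\mathbf a$ proportionally to $P_H-\mu$, and use it for both heads.

Draw each tail from $P'$ conditioned on its head. Then $\epsilon_b^0$ has distribution $P'$. Since $\mu(\mathbf a)=\mu(\mathbf a+\mathbf e)$, the vectors $\epsilon_b^0$ and $\epsilon_b^1$ have the same distribution given the status.

*3) Embedding the secret.* Draw the forms $\varphi_i$ for segments $0,\dots,T$, and set all information bits before segment $T$ to zero. Then $\mathbf v_0,\dots,\mathbf v_{T-1}$ vanish, and $\mathbf v_T$ is linear in the information bits of segment $T$.

Require $v_T(b)=0$ for every exposed group. With probability $1-o(1)$, at most $(\kappa/4+o(1))N'$ groups are exposed, so the solutions form a space of dimension at least $m$. We disregard the complementary event. Choose an injective linear map from $\sigma\in\mathbb F_2^m$ into this space, using only the statuses and the forms drawn so far. Write $v_T(b)=\lambda_b(\sigma)$.

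Take an LPN instance with secret $\sigma$ and $(L-1-T)N'=O(m)$ samples. Split it into pairs $(\mathbf M_b,\mathbf M_b\sigma+\nu_b)$, one per group. Define

$$\operatorname{tail}(\mathbf v[b])=\mathbf M_b\sigma+\lambda_b(\sigma)\operatorname{tail}(\epsilon_b^0+\epsilon_b^1).\tag{5}$$

This expresses every bit $u_i$ after segment $T$ as a known linear form $U_i(\sigma)$. The matrices $\mathbf M_b$ are uniform and $\mathbf G_{N'}$ is invertible. Hence the $U_i$ are independent uniform forms, independent of $\sigma$, of the $\nu_b$, and of all earlier choices.

For each frozen index $i$ after segment $T$, in increasing order, choose $\varphi_i$ uniformly among the forms that evaluate to $U_i(\sigma)$ for every $\sigma$. The information bits preceding $i$ are an injective linear function of $\sigma$. Composition with this function maps forms onto forms in $\sigma$, with fibers of equal size. So the choice is possible, and $\varphi_i$ is uniform given the earlier forms and all the variables named next.

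Consequently, the code has the required distribution and is independent of $\sigma$, the statuses, the vectors $\epsilon_b^0,\epsilon_b^1$ and the $\nu_b$. Every $\sigma$ defines a codeword.

*4) Producing the received word.* From the LPN samples, compute

$$\mathbf z[b]=\epsilon_b^0+(\mathbf 0,\ \mathbf M_b\sigma+\nu_b).$$

Compare heads, using $\lambda_b=0$ in exposed groups, and compare tails, using Eq. (5). This gives

$$\mathbf z[b]=\mathbf v[b]+\epsilon_b^{\lambda_b(\sigma)}+(\mathbf 0,\nu_b).$$

Condition on the code, $\sigma$ and the statuses. Each $\lambda_b(\sigma)$ is then fixed, so the noise terms have the same joint distribution as the vectors $\epsilon_b^0+(\mathbf 0,\nu_b)$. Averaging over the statuses shows that, given the code, they are independent with distribution $P$.

Multiply each $\mathbf z[b]$ by $\mathbf G_L$ and add a uniformly random codeword. Up to total variation distance $o(1)$, the result is a BSC output for a uniform codeword of a correctly distributed code. Whenever the decoder succeeds, we subtract the added codeword and recover $\sigma$ by linear algebra. By Hypothesis 2, this happens with probability $o(1)$. ∎

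### C. Proof of Theorem 4, Part 3

If $L=2^t$, each segment of an RM information set has the rate of $\mathrm{RM}(r-j,n-t)$ for some $0\le j\le t$. Binomial point probabilities are $O(1/\sqrt n)$, so this rate is $R+o(1)$, uniformly in $j$, whenever $t=o(\sqrt n)$. Fix $L$ and $T$ with $I(W_T)<R/2$. This segment alone gives $D\ge(R/2-o(1))N/L=\Omega(N)$.

Now let $R<1-h(p)$. Put $t=\lceil2\log_2n\rceil$ and $M_0=N/2^t$. Let $K_M$ be the number of information indices among the last $M$ indices. Using segments of length $N/2^{2t}$, we get $K_M\le(R+o(1))M$ uniformly for $M\ge M_0$.

Fix $p'\in(p,1/2)$ with $R<1-h(p')$. Call a codeword *typical* if, for every $M\ge M_0$, it differs from the received word in at most $p'M$ of the last $M$ positions. By Hoeffding's inequality, the transmitted codeword is typical with probability $1-o(1)$. By linearity, assume that it is zero.

Consider codewords whose first nonzero bit of $\mathbf u$ has index $i$, where $M=N-1-i\ge M_0$. For each choice of their later information bits, the later frozen bits are independent and uniform. Also, $\mathbf G_N$ is lower triangular with unit diagonal, so the last $M$ code bits are a bijective function of the last $M$ bits of $\mathbf u$. The expected number of typical codewords of this kind is therefore at most

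$$2^{h(p')M}\,2^{-(M-K_M)}=2^{-\Omega(M_0)}.$$

A union bound over $i$ shows that, with probability $1-o(1)$, any typical codeword reveals all but the last $M_0$ bits of $\mathbf u$. Subtracting their contribution leaves a word of length $M_0$ repeated $2^t\ge n^2$ times. Majority voting recovers it with error probability at most $Ne^{-\Omega(n^2)}$. ML decoding does at least as well as this procedure. ∎
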